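\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\def\R{\mathbb{R}}
\def\dssnr{\delta_{\mathrm{S}}}
\def\calX{\mathcal{X}}
\def\Iin{\mathcal{I}_{\mathrm{in}}}
\def\Iout{\mathcal{I}_{\mathrm{out}}}
\def\bx{\bm{x}}
\def\by{\bm{y}}
\def\bz{\bm{z}}
\def\bu{\bm{u}}
\def\bv{\bm{v}}
\def\bw{\bm{w}}
\def\bA{\bm{A}}
\def\bB{\bm{B}}
\def\bP{\bm{P}}
\def\bQ{\bm{Q}}
\def\bU{\bm{U}}
\def\bSigma{\bm{\Sigma}}
\def\Sin{\bm{\Sigma}_{\mathrm{in},*}}

\begin{document}

\title{A Short Proof of the Sharp Recovery Threshold for Tyler's M-Estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lerman and Zhang showed that the iteration for Tyler's M-estimator (TME) recovers a subspace from corrupted data whenever the dimension-scaled signal-to-noise ratio (DS-SNR) is at least 1 and every other nonzero proper subspace holds fewer points per dimension. Their proof treats DS-SNR $=1$ and DS-SNR $>1$ by different methods. We give one short argument that proves the full theorem. After a suitable rescaling, the upper limits of the TME weights satisfy a matrix inequality. One trace computation then shows that the outlier weights vanish, and a second identifies the inlier weights. The argument uses only elementary linear algebra and bounded sequences.
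\end{abstract}

\section{Introduction}

In noiseless Robust Subspace Recovery (RSR), one is given nonzero points $\calX=\{\bx_i\}_{i=1}^N\subset\R^D$ and seeks an unknown subspace $L_*$ of dimension $d$, where $1\le d<D$. The $n_1$ points in $L_*$ are the inliers, and the other $n_0=N-n_1$ points are the outliers. The difficulty of the task is governed by the \textit{dimension-scaled signal-to-noise ratio (DS-SNR)},
\[
\dssnr:=\frac{n_1/d}{n_0/(D-d)},
\]
which we take to be infinite when $n_0=0$.

Hardt and Moitra~\cite{HM} gave efficient algorithms for $\dssnr>1$ under a general position assumption, and they proved Small Set Expansion hardness below this threshold. Zhang~\cite{Z} showed that the iteration for Tyler's M-estimator (TME)~\cite{T} also succeeds when $\dssnr>1$, again for data in general position. Lerman and Zhang~\cite{LZ} included the boundary $\dssnr=1$ and replaced general position by a stability condition. Their theorem is the subject of this paper.

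Two later works study related questions. Holmes~\cite{H} uses the Cauchy--Binet formula and relative entropy to prove that the leverage scores and least-squares operators generated by the iteration converge, with no stability condition. For the singular limit of the TME matrices he refers to~\cite{LZ}. Theorem~1.1 of the preprint~\cite{C} gives the exact rate $1/k$ when $\dssnr=1$. We have seen only excerpts of that preprint and have not examined its proofs. Neither work is used below.

\subsection{Tyler's M-Estimator (TME)}

Starting from a positive definite matrix $\bSigma^{(0)}$, the TME iteration is
\begin{equation}\label{eq:tme}
\bSigma^{(k+1)}=\frac{\bm{M}^{(k)}}{\tr\bm{M}^{(k)}},
\qquad
\bm{M}^{(k)}=\sum_{i=1}^N\frac{\bx_i\bx_i^\top}{\bx_i^\top(\bSigma^{(k)})^{+}\bx_i}.
\end{equation}
Here $+$ denotes the pseudoinverse. It is the ordinary inverse when $\calX$ spans $\R^D$, which we do not assume.

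The limit will be the estimator of the inliers alone, which is defined by the following classical result (see also \cite[Theorem~1.2]{Z}).

\begin{theorem}[\cite{KT,DT}]\label{thm:classical}
Let $\by_1,\dots,\by_n\in\R^d$ be nonzero, and suppose that each nonzero proper subspace $L\subset\R^d$ contains fewer than $n\dim(L)/d$ of them. Then
$\frac1n\sum_i\log(\by_i^\top\bSigma^{-1}\by_i)+\frac1d\log\det\bSigma$
has a unique positive definite minimizer of trace one. This minimizer satisfies
\begin{equation}\label{eq:fixed}
\bSigma=\frac dn\sum_{i=1}^n\frac{\by_i\by_i^\top}{\by_i^\top\bSigma^{-1}\by_i}.
\end{equation}
\end{theorem}

Fix a matrix $\bU_{L_*}\in\R^{D\times d}$ whose columns form an orthonormal basis of $L_*$. We write $\Sin$ for the minimizer associated with the $n_1$ points $\bU_{L_*}^\top\bx_i$, $\bx_i\in L_*$. The hypothesis of Theorem~\ref{thm:classical} for these points is condition~\eqref{eq:stability} below, restricted to subspaces of $L_*$. Our proof uses only that $\Sin$ is a positive definite solution of~\eqref{eq:fixed} with trace one. For completeness, the Appendix proves directly that such a solution exists.

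\subsection{Main Result and Technical Contributions}

We give a new proof of the following theorem.

\begin{theorem}[{\cite[Theorem 4]{LZ}}]\label{thm:main}
Let $\calX$ and $L_*$ be as above, and assume that
\begin{enumerate}
\item $\dssnr\ge1$;
\item every subspace $L\subset\R^D$ other than $\{\bm0\}$, $L_*$ and $\R^D$ satisfies
\begin{equation}\label{eq:stability}
|\calX\cap L|<\frac{n_1}{d}\dim(L).
\end{equation}
\end{enumerate}
Then, for every positive definite $\bSigma^{(0)}$, the iterates~\eqref{eq:tme} satisfy
\[
\lim_{k\to\infty}\bSigma^{(k)}=\bU_{L_*}\Sin\bU_{L_*}^\top.
\]
\end{theorem}

For $\dssnr=1$, the proof in~\cite{LZ} combines two majorization-minimization schemes, a classification of the weights by asymptotic order, and block perturbation estimates for the objective and the update. For $\dssnr>1$, it constructs a chain of densest subspaces and a TME for each quotient. Two observations replace all of these steps.

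\begin{itemize}
\item \textbf{Upper Limits of the Weights:} If the weights are made bounded by dividing by a \emph{nondecreasing} sequence, their coordinatewise upper limits satisfy a one-sided version of the fixed-point equation. This is enough to eliminate the outliers, whether or not $\dssnr=1$.
\item \textbf{Equality at the Largest Trace:} Once the outlier weights are negligible, an iteration can increase the trace only negligibly. Along a subsequence on which the trace approaches its upper limit, this inequality becomes an equality, and the equality determines the inlier weights.
\end{itemize}

Several ingredients are borrowed. The normalization of the inliers and the lower bound on their smallest weight (Step~1 below) appear in the arXiv version of~\cite{Z} and in \cite[Section~IV]{LZ}. Monotonicity arguments for this iteration go back to~\cite{T,KT}. The proof of Lemma~\ref{lem:support} adapts the classical obstruction to a nonsingular fixed point~\cite{KT,DT}, also used in the proof of \cite[Lemma~1]{LZ}, to inequalities and singular matrices. That the upper limit of a monotone scheme is a subsolution is the principle behind the half-relaxed limits of Barles and Perthame (see~\cite{BS}), and similar constructions occur in nonlinear Perron--Frobenius theory~\cite{GG}. Our contribution is the rescaling that makes this principle apply to TME, together with the equality argument that completes the proof.

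\subsection{Notation}

The index sets of the inliers and outliers are $\Iin$ and $\Iout$. Points are counted with multiplicity. We set $\rho:=n_1/d$, so that
\begin{equation}\label{eq:snr}
\dssnr\ge1\quad\Longleftrightarrow\quad N\le\rho D.
\end{equation}
We write $\bP_L$ for the orthogonal projector onto $L$ and $\im(\bA)$ for the image of $\bA$. The relation $\bA\preceq\bB$ means that $\bB-\bA$ is positive semidefinite. For $\bw\in[0,\infty)^N$, let
\[
S(\bw):=\frac1\rho\sum_{i=1}^N w_i\bx_i\bx_i^\top.
\]
This matrix is nondecreasing in each weight, and its image is the span of the points with positive weight.

\subsection{Paper Organization}

Section~\ref{sec:order} rewrites the iteration in terms of the order $\preceq$. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and Section~\ref{sec:discussion} comments on the argument. The Appendix treats the existence of a solution to~\eqref{eq:fixed}.

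\section{A Matrix-Order Perspective of TME}\label{sec:order}

If $\bA\succeq\bm0$, $\bx\in\im(\bA)$ and $t\ge0$, then
\begin{equation}\label{eq:rankone}
t\,\bx\bx^\top\preceq\bA
\quad\Longleftrightarrow\quad
t\,\bx^\top\bA^{+}\bx\le1.
\end{equation}
Indeed, after restricting to $\im(\bA)$ and multiplying on both sides by $\bA^{-1/2}$, this says that $\bz\bz^\top\preceq\bm I$ if and only if $\|\bz\|\le1$. Each TME weight is therefore the largest coefficient with which $\bx_i\bx_i^\top$ fits below the current matrix.

\begin{proposition}\label{prop:weights}
Let $w_i^{(1)}=1/(\bx_i^\top(\bSigma^{(0)})^{-1}\bx_i)$ and, for $k\ge1$, let
\begin{equation}\label{eq:weights}
w_i^{(k+1)}=\max\bigl\{t\ge0:\ t\,\bx_i\bx_i^\top\preceq S(\bw^{(k)})\bigr\}.
\end{equation}
Then all weights are positive, and $\bSigma^{(k)}=S(\bw^{(k)})/\tr S(\bw^{(k)})$ for every $k\ge1$.
\end{proposition}

\begin{proof}
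The case $k=1$ is~\eqref{eq:tme}. If the claim holds for $k$, every $\bx_i$ lies in the image of $S(\bw^{(k)})$. By~\eqref{eq:rankone}, $w_i^{(k+1)}=1/(\bx_i^\top S(\bw^{(k)})^+\bx_i)>0$. Hence $S(\bw^{(k+1)})$ is a positive multiple of $\bm M^{(k)}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

There are three steps. The first reduces the theorem to a statement about one scalar sequence, the second eliminates the outliers, and the third identifies the inlier weights.

\medskip
\textbf{Step 1: Reduction to a scalar sequence.}
Let $\bB=\bU_{L_*}\Sin^{-1/2}\bU_{L_*}^\top+\bP_{L_*^\perp}$. Replace each $\bx_i$ by $\bB\bx_i/\|\bB\bx_i\|$ and each $w_i^{(k)}$ by $\|\bB\bx_i\|^2w_i^{(k)}$. This replaces $S(\bw^{(k)})$ by $\bB S(\bw^{(k)})\bB^\top$. Since $\bB$ is invertible and maps $L_*$ onto itself, the recursion~\eqref{eq:weights} and both hypotheses are preserved. By~\eqref{eq:fixed}, the new points satisfy
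\begin{equation}\label{eq:isotropic}
\|\bx_i\|=1\quad\text{for all }i,
\qquad
\frac1\rho\sum_{i\in\Iin}\bx_i\bx_i^\top=\bP_{L_*}.
\end{equation}
Since $\bB\bU_{L_*}\Sin\bU_{L_*}^\top\bB^\top=\bP_{L_*}$, it suffices to show that positive multiples of the new matrices $S(\bw^{(k)})$ converge to $\bP_{L_*}$. Undoing $\bB$ and dividing by the trace then gives the theorem.

Define
\[
m_k:=\min_{i\in\Iin}w_i^{(k)},
\qquad
R_k:=\frac{\tr S(\bw^{(k)})}{m_k},
\qquad
R:=\limsup_{k\to\infty}R_k.
\]
By~\eqref{eq:isotropic},
\[
S(\bw^{(k)})\succeq m_k\bP_{L_*}\succeq m_k\bx_i\bx_i^\top\qquad\text{for all }i\in\Iin.
\]
Thus~\eqref{eq:weights} gives $m_{k+1}\ge m_k$. Moreover, $S(\bw^{(k)})/m_k-\bP_{L_*}$ is positive semidefinite with trace $R_k-d$. Hence $R\in[d,\infty]$, and it remains to prove that $R=d$.

\medskip
\textbf{Step 2: The outlier weights vanish.}
Set
\[
c_k:=\begin{cases}R,&R<\infty,\\ \max_{j\le k}R_j,&R=\infty,\end{cases}
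\qquad\qquad
\bv^{(k)}:=\frac{\bw^{(k)}}{c_km_k}.
\]
In both cases $c_k$ is nondecreasing, $c_k\to R$, and $\limsup_k R_k/c_k=1$. Consequently, with $1/\infty=0$,
\begin{equation}\label{eq:scaled}
\limsup_{k\to\infty}\tr S(\bv^{(k)})=1,
\qquad
\lim_{k\to\infty}\min_{i\in\Iin}v_i^{(k)}=\frac1R.
\end{equation}
The sequence $\bv^{(k)}$ is bounded, because $\tr S(\bv^{(k)})=\rho^{-1}\sum_iv_i^{(k)}$. Since $c_km_k$ is nondecreasing, \eqref{eq:weights} implies
\begin{equation}\label{eq:sub}
v_i^{(k+1)}\bx_i\bx_i^\top\preceq S(\bv^{(k)})\qquad\text{for all }i\text{ and }k.
\end{equation}

Let $u_i:=\limsup_kv_i^{(k)}$ for each $i$. Given $\epsilon>0$, the right side of~\eqref{eq:sub} is at most $S(\bu+\epsilon\bm1)$ for all large $k$, where $\bm1=(1,\dots,1)$. Taking the upper limit of the coefficient on the left and then letting $\epsilon\to0$, we obtain
\begin{equation}\label{eq:subsolution}
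u_i\bx_i\bx_i^\top\preceq S(\bu)\qquad\text{for all }i.
\end{equation}
We now apply the following lemma, which is proved in Section~\ref{sec:lemma}.

\begin{lemma}\label{lem:support}
Under the hypotheses of Theorem~\ref{thm:main}, every $\bu\in[0,\infty)^N$ satisfying~\eqref{eq:subsolution} vanishes on $\Iout$.
\end{lemma}

It follows that $v_i^{(k)}\to0$ for every $i\in\Iout$.

\medskip
\textbf{Step 3: The inlier weights become equal.}
By~\eqref{eq:scaled} and boundedness, there is a subsequence of indices $k$ along which
\[
\tr S(\bv^{(k+1)})\to1,\qquad \bv^{(k+1)}\to\bv,\qquad S(\bv^{(k)})\to\bA
\]
for some $\bv$ and some $\bA\succeq\bm0$. We have $\tr\bA\le1$ by~\eqref{eq:scaled}, $v_i\bx_i\bx_i^\top\preceq\bA$ by~\eqref{eq:sub}, and $v_i=0$ on $\Iout$ by Step~2. Using~\eqref{eq:isotropic}, we find
\[
1=\frac1\rho\sum_{i\in\Iin}v_i
\le\frac1\rho\sum_{i\in\Iin}\bx_i^\top\bA\bx_i
=\tr(\bP_{L_*}\bA)\le\tr\bA\le1.
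\]
The first inequality holds term by term, so $\bx_i^\top(\bA-v_i\bx_i\bx_i^\top)\bx_i=0$ for every inlier. The matrix in parentheses is positive semidefinite, and therefore
\[
\bA\bx_i=v_i\bx_i\qquad\text{for all }i\in\Iin.
\]

Group the inliers according to the value of $v_i$. Different groups lie in different eigenspaces of $\bA$, so their spans $L_1,\dots,L_p$ are mutually orthogonal nonzero subspaces of $L_*$. If $p\ge2$, then~\eqref{eq:stability} applies to each of them and gives
\[
n_1<\rho\sum_{j=1}^p\dim(L_j)\le\rho d=n_1,
\]
which is impossible. Thus the $n_1$ values $v_i$, $i\in\Iin$, coincide. Their sum is $\rho$, so each equals $1/d$. The second limit in~\eqref{eq:scaled} now gives $R=d$. \qed

\subsection{Proof of Lemma~\ref{lem:support}}\label{sec:lemma}

Let $\bA=S(\bu)$, $L=\im(\bA)$, and $\bz_i=\sqrt{u_i}\,(\bA^+)^{1/2}\bx_i$. Then $\sum_i\bz_i\bz_i^\top=\rho\bP_L$. If $\bx_i\notin L$, then $u_i=0$ and $\bz_i=\bm0$. If $\bx_i\in L$, then $\|\bz_i\|\le1$ by~\eqref{eq:rankone} and~\eqref{eq:subsolution}. Taking the trace gives
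\begin{equation}\label{eq:count}
\rho\dim(L)=\sum_{i=1}^N\|\bz_i\|^2\le|\calX\cap L|.
\end{equation}

Suppose that $u_i>0$ for some outlier. Then $L$ is neither $\{\bm0\}$ nor $L_*$, so~\eqref{eq:stability} and~\eqref{eq:count} force $L=\R^D$. By~\eqref{eq:snr}, equality holds in~\eqref{eq:count}. That is, $N=\rho D$ and every $\bz_i$ is a unit vector.

Let $\bQ$ be the orthogonal projector onto the $d$-dimensional subspace $\bA^{-1/2}L_*$, which contains $\bz_i$ for every $i\in\Iin$. Then
\[
n_1=\rho\tr\bQ=\sum_{i=1}^N\|\bQ\bz_i\|^2=n_1+\sum_{i\in\Iout}\|\bQ\bz_i\|^2.
\]
Hence all $n_0=\rho(D-d)$ outliers lie in the $(D-d)$-dimensional subspace $\bA^{1/2}\ker\bQ$. This subspace is nonzero and proper, and it differs from $L_*$ because it contains an outlier. This contradicts~\eqref{eq:stability}. \qed

\section{Discussion}\label{sec:discussion}

The proof shows where each hypothesis is needed. The bound $\dssnr\ge1$ is used only in Lemma~\ref{lem:support}, to exclude a solution of~\eqref{eq:subsolution} for which $S(\bu)$ is nonsingular. For $\dssnr>1$, the count~\eqref{eq:count} already does this, so the critical case costs only the last paragraph of that proof. The stability condition excludes competing subspaces in Lemma~\ref{lem:support}, and it prevents the inliers from splitting into orthogonal groups in Step~3.

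Like the statement of Theorem~\ref{thm:main}, the argument gives no rate. The two regimes do differ in this respect. The outlier weights decay geometrically relative to the inlier weights when $\dssnr>1$~\cite{LZ}, whereas the error has order $1/k$ when $\dssnr=1$~\cite{C}. Upper limits do not depend on the speed of convergence, which is why one argument covers both regimes.

\appendix[Existence of the Inlier Fixed Point]

The rescaling of Step~2 also proves the only part of Theorem~\ref{thm:classical} that the proof uses.

\begin{lemma}
Under the hypothesis of Theorem~\ref{thm:classical}, equation~\eqref{eq:fixed} has a positive definite solution of trace one.
\end{lemma}

\begin{proof}
The hypothesis implies that the points $\by_i$ span $\R^d$. Define $S$ using these points and $\rho=n/d$, and run~\eqref{eq:weights} from any positive weights. By~\eqref{eq:rankone},
\[
\sum_{i=1}^n\frac{w_i^{(k)}}{w_i^{(k+1)}}
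=\sum_{i=1}^nw_i^{(k)}\by_i^\top S(\bw^{(k)})^{-1}\by_i=\rho d=n.
\]
By the arithmetic--geometric mean inequality, $\prod_iw_i^{(k)}$ is nondecreasing. Hence $s_k:=\max_iw_i^{(k)}$ is bounded away from zero.

Let $c_k=\limsup_js_j$ if this is finite, and let $c_k=\max_{j\le k}s_j$ otherwise. The numbers $u_i:=\limsup_kw_i^{(k)}/c_k$ have maximum $1$. As in Step~2, they satisfy $u_i\by_i\by_i^\top\preceq\bA$, where $\bA:=S(\bu)\ne\bm0$. The derivation of~\eqref{eq:count} used only this inequality, so it applies to the points $\by_i$. The hypothesis then forces $\im(\bA)=\R^d$. Since $\rho d=n$, equality holds in~\eqref{eq:count}, so $u_i\by_i^\top\bA^{-1}\by_i=1$ for every $i$. Substituting these values of $u_i$ into $\bA=S(\bu)$ gives~\eqref{eq:fixed}. That equation is homogeneous, so $\bA/\tr\bA$ also solves it.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BS}
G.~Barles and P.~E. Souganidis.
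Convergence of approximation schemes for fully nonlinear second order equations.
\emph{Asymptotic Analysis}, 4:271--283, 1991.

\bibitem{C}
Critical convergence and transition laws for Tyler and Sinkhorn iterations.
Preprint, arXiv:2612.50700.

\bibitem{DT}
L.~D\"umbgen and D.~E. Tyler.
On the breakdown properties of some multivariate M-functionals.
\emph{Scandinavian Journal of Statistics}, 32(2):247--264, 2005.

\bibitem{GG}
S.~Gaubert and J.~Gunawardena.
The Perron--Frobenius theorem for homogeneous, monotone functions.
\emph{Transactions of the American Mathematical Society}, 356(12):4931--4950, 2004.

\bibitem{HM}
M.~Hardt and A.~Moitra.
Algorithms and hardness for robust subspace recovery.
In \emph{Conference on Learning Theory}, 2013.

\bibitem{H}
M.~H. Holmes.
Scale-invariant solutions of overdetermined linear systems.
Preprint, arXiv:2612.48639.

\bibitem{KT}
J.~T. Kent and D.~E. Tyler.
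Maximum likelihood estimation for the wrapped Cauchy distribution.
\emph{Journal of Applied Statistics}, 15(2):247--254, 1988.

\bibitem{LZ}
G.~Lerman and T.~Zhang.
The sharp phase transition of Tyler's M-estimator for robust subspace recovery.
Preprint, arXiv:2606.06782, 2026.

\bibitem{T}
D.~E. Tyler.
A distribution-free M-estimator of multivariate scatter.
\emph{Annals of Statistics}, 15(1):234--251, 1987.

\bibitem{Z}
T.~Zhang.
Robust subspace recovery by Tyler's M-estimator.
\emph{Information and Inference}, 5(1):1--21, 2016. Revised version: arXiv:1206.1386.

\end{thebibliography}

\end{document}
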